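\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\da}{\mathfrak{a}}
\newcommand{\Fou}{\mathcal{F}}

\begin{document}

\title[A short proof of the scattering thresholds for damped NLS]{A short proof of the scattering thresholds for the NLS equation with polynomially decaying damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamouda and Majdoub recently found explicit exponents for scattering and for non-scattering in the mass-subcritical focusing nonlinear Schr\"odinger equation with damping $a(1+t)^{-\theta}$. We give a shorter proof of their theorem. Scattering follows from one H\"older inequality and one continuity argument at a late time, with a choice of exponents that works in all dimensions and for all powers. Non-scattering follows from one passage to the limit. The proof also removes a restriction on $a$ in dimension one. After changing one inequality, it gives their mass-critical and intercritical theorems as well, under weaker assumptions in dimensions one and two.
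\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

We consider the damped focusing nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u+i\,\da(t)u=-|u|^{p-1}u,&(t,x)\in(0,\infty)\times\R^N,\\
u(0)=u_0\in H^1(\R^N),
\end{cases}
\qquad \da(t)=\frac{a}{(1+t)^\theta},
\end{equation}
with $N\ge1$, $a,\theta\ge0$ and an energy-subcritical power, that is, $p>1$ and $(N-2)p<N+2$. The question is whether the damping is strong enough to make every solution asymptotically linear. Our aim is to give a short proof of the answer obtained by Hamouda and Majdoub in \cite[Theorem 1.3]{HM26}.

\subsection{Background}
Without damping, solitary waves prevent the scattering of all solutions. For $p\le1+\frac2N$, the results of Strauss \cite{Strauss} and Barab \cite{Barab} exclude asymptotically free solutions; see also \cite{TY} and \cite[Section 7.5]{Cazenave}. For a constant damping, Ohta and Todorova \cite{OT} studied global existence, and Inui \cite{Inui} proved scattering in the energy space. Inui's results were extended in \cite{HM25} to dampings whose time averages are bounded away from zero, a condition which fails in \eqref{NLS} when $\theta>0$.

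Dampings of order $1/t$ were treated by Bamri and Tayachi \cite{BT}, who obtained scattering for small or oscillating data and non-scattering for weighted data. Arbitrary $H^1$ data were then handled in \cite{HM26}. We know of no other proof of the threshold theorem of that paper.

\subsection{Notation, setting and basic definitions}
We write $(\phi,\psi)=\int\phi\bar\psi\dd x$, and $\Fou\phi=\hat\phi$ for the unitary Fourier transform. The Sobolev norms are $\|\phi\|_{W^{1,r}}=\|\phi\|_{L^r}+\|\nabla\phi\|_{L^r}$, with $H^1=W^{1,2}$. We set
\[
\sigma=\frac{N(p-1)}2,\qquad m=\|u_0\|_{L^2},\qquad g(z)=|z|^{p-1}z,\qquad A(t)=\int_0^t\da(s)\dd s,\qquad h=\e^{-(p-1)A}.
\]
Thus $h$ is of class $C^1$, positive and nonincreasing, and $h(0)=1$. The function $v=\e^Au$ solves
\begin{equation}\label{V}
i\partial_tv+\Delta v+h(t)g(v)=0,\qquad v(0)=u_0,
\end{equation}
and we denote its profile by $w(t)=\e^{-it\Delta}v(t)$.

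\begin{definition}
A global solution $u$, or the corresponding $v$, \emph{scatters in $H^1$} (respectively, \emph{in $L^2$}) if $w(t)=\e^{A(t)}\e^{-it\Delta}u(t)$ has a limit $u_+$ in that space as $t\to\infty$.
\end{definition}

Finally, $K$ is the best constant in the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|\phi\|_{L^{p+1}}^{p+1}\le K\|\phi\|_{L^2}^{p+1-\sigma}\|\nabla\phi\|_{L^2}^\sigma .
\end{equation}
For $p=1+\frac4N$, Weinstein \cite{Weinstein} showed that $K=\frac{p+1}2\|Q\|_{L^2}^{-4/N}$, where $Q$ is the ground state of $-\Delta Q+Q=Q^p$.

\subsection{Main results}

\begin{theorem}[Mass-subcritical case]\label{thm:main}
Let $N\ge1$, $1<p<1+\frac4N$, $a,\theta\ge0$ and $u_0\in H^1$.
\begin{enumerate}[(i)]
\item The solution of \eqref{NLS} is global. For every $t\ge0$, it satisfies $\e^{A(t)}\|u(t)\|_{L^2}=m$ and
\begin{equation}\label{bound}
\e^{2A(t)}\|\nabla u(t)\|_{L^2}^2\le\max\Big\{2\|\nabla u_0\|_{L^2}^2,\ \Big(\frac{4K}{p+1}m^{p+1-\sigma}\Big)^{\frac2{2-\sigma}}\Big\}.
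\end{equation}
\item It scatters in $H^1$ if $a>0$ and $\theta<1$, or if $\theta=1$ and $p>1+\frac4{N+4a}$. In the second case,
\begin{equation}\label{rate}
\big\|\e^{A(t)}\e^{-it\Delta}u(t)-u_+\big\|_{H^1}\le C(1+t)^{-\left((p-1)(a+\frac N4)-1\right)},\qquad t\ge0,
\end{equation}
where $C$ depends only on $N$, $p$, $a$ and $\|u_0\|_{H^1}$.
\item Let $u_0\ne0$ and $p\le2$. The solution does not scatter in $L^2$ if $\theta=1$ and $p\le1+\frac2{N+2a}$, or if $\theta>1$ and $p\le1+\frac2N$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains all of \cite[Theorem 1.3]{HM26}. It is stronger when $N=1$, $\theta=1$ and $3<p<5$. In that range, \cite{HM26} also requires $a(p-1)>\frac12$ and does not obtain \eqref{rate}.
\end{remark}

The remaining powers come as a by-product. For $\sigma>2$, put
\[
\mathcal Q(\phi)=\|\nabla\phi\|_{L^2}^{\sigma-2}\|\phi\|_{L^2}^{p+1-\sigma},\qquad \varepsilon_0=\frac{p+1}{2^{(\sigma+2)/2}K},\qquad \kappa=\frac{p+1-\sigma}{\sigma-2}.
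\]

\begin{theorem}[Mass-critical and intercritical cases]\label{thm:other}
Let $N\ge1$, and let $u$ be a non-zero solution of \eqref{NLS} with maximal interval $[0,T_{\max})$. Let $\tau\in[0,T_{\max})$.
\begin{enumerate}[(i)]
\item Let $\sigma=2$. If $\rho:=(\|u(\tau)\|_{L^2}/\|Q\|_{L^2})^{4/N}<1$, then $u$ is global and $\|\nabla v(t)\|_{L^2}^2\le H(\tau)/(1-\rho)$ for $t\ge\tau$, where $H$ is the energy defined in \eqref{defH}. If $a>0$ and $\theta\le1$, every global solution scatters in $H^1$.
\item Let $\sigma>2$. If $\mathcal Q(u(\tau))<\varepsilon_0$, then $u$ is global and $\|\nabla v(t)\|_{L^2}\le\sqrt2\|\nabla v(\tau)\|_{L^2}$ for $t\ge\tau$; if also $a>0$ and $\theta\le1$, it scatters in $H^1$. Moreover, there is $\varepsilon_1(N,p)\in(0,\varepsilon_0]$ such that $\mathcal Q(u_0)<\varepsilon_1$ implies scattering in $H^1$ for all $a,\theta\ge0$.
\item Let $\sigma>2$, $a>0$, $\theta\le1$ and $T_{\max}=\infty$. Then $u$ fails to scatter in $H^1$ if and only if $\mathcal Q(u(t))\ge\varepsilon_0$ for all $t\ge0$. In that case,
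\begin{equation}\label{growup}
\|\nabla u(t)\|_{L^2}\ge\big(\varepsilon_0m^{\sigma-p-1}\big)^{\frac1{\sigma-2}}\e^{\kappa A(t)},\qquad\limsup_{t\to\infty}\|u(t)\|_{L^{p+1}}=\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
This recovers \cite[Theorems 1.4--1.6]{HM26} with two hypotheses removed: the condition $a(p-1)>\frac12$ when $N=1$ and $\theta=1$, and the condition $N\ge3$ in the last assertion of (ii).
\end{remark}

\subsection{Main ideas and comparison with the literature}
In \cite{HM26}, the factor $|v|^{p-1}$ of the nonlinearity is measured in $L^\infty_tL^s_x$, which makes the Strichartz estimate linear. The price is an admissible pair that depends on $s$. One must determine which $s$ are allowed, optimise over them in five ranges of $(N,p)$, and then prove a scattering criterion by partitioning the time axis and iterating.

We place all $p$ factors in the same space $L^q_tW^{1,p+1}_x$. H\"older's inequality then leaves exactly the norm $\|h\|_{L^k}$ with $k=\frac2{2-\sigma}$, and the condition $h\in L^k$ is the threshold in Theorem \ref{thm:main}(ii). The estimate is now superlinear, but this costs nothing: $v$ is bounded in $H^1$, and we may start at a time after which $\|h\|_{L^k}$ is small. The auxiliary exponent, the case analysis, the partition and the induction all disappear. So does the obstruction in dimension one, which came from the choice of the pair.

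For non-scattering, \cite{HM26} compares the solution and a test function with their asymptotic profiles, and estimates three resulting terms. We rescale both functions exactly. There is then no remainder to estimate, and the continuity of $g:L^2\to L^{2/p}$ suffices.

The individual tools are not new. The energy argument of Section \ref{S3} is that of \cite[Section 3]{HM26}, written out here in full. The H\"older inequality of Section \ref{S4} comes from Y.~Tsutsumi's $L^2$ theory \cite{Tsutsumi}, with $\|h\|_{L^k}$ in the role of a power of the length of the time interval. The same admissible pair and a late starting time occur in \cite{Inui,HM25}, and a similar continuity argument occurs in \cite{JL} for a fractional equation; in those works the coupling decays exponentially. Testing against a free wave goes back to Glassey \cite{Glassey} and Strauss \cite{Strauss}, and the rescaling in Section \ref{S5} is in the spirit of Tsutsumi and Yajima \cite{TY}. Our contribution is to show that these arguments, so arranged, give the full theorem directly.

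No result of \cite{HM26} is used. We do not reprove its abstract criterion \cite[Theorem 1.1]{HM26}, which our proof bypasses, nor its analysis of the range between the two thresholds \cite[Theorem 1.7]{HM26}.

\subsection{Organisation of the paper}
Section \ref{S2} states the standard facts that we use. The energy bound, scattering and non-scattering are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. The two theorems are deduced in Section \ref{S6}.

\section{Preliminaries}\label{S2}

We work throughout with the admissible pair
\[
r=p+1,\qquad q=\frac{2(p+1)}\sigma .
\]
It satisfies $\frac2q=N(\frac12-\frac1r)$, and $2<q<\infty$ because $p$ is energy-subcritical.

\subsection{Local theory and balance laws}
We use the standard $H^1$ theory of \eqref{V}; see \cite{Kato}, \cite[Sections 4.4 and 4.11]{Cazenave} and, for the damped equation, \cite[Section 2]{HM23}. There is a unique maximal solution
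\[
v\in C([0,T_{\max});H^1)\cap L^q_{\rm loc}([0,T_{\max});W^{1,r}),
\]
and $\|\nabla v(t)\|_{L^2}\to\infty$ as $t\uparrow T_{\max}$ if $T_{\max}<\infty$. Duhamel's formula reads
\begin{equation}\label{Duhamel}
w(t)-w(\tau)=i\int_\tau^th(s)\,\e^{-is\Delta}g(v(s))\dd s,
\end{equation}
where the integrand is continuous in $H^{-1}$. Set
\begin{equation}\label{defH}
f(t)=\|\nabla v(t)\|_{L^2}^2,\qquad P(t)=\frac2{p+1}\|v(t)\|_{L^{p+1}}^{p+1},\qquad H=f-hP .
\end{equation}
The mass and energy laws are
\begin{equation}\label{laws}
\|v(t)\|_{L^2}=m,\qquad H(t)=H(\tau)-\int_\tau^th'(s)P(s)\dd s .
\end{equation}
They are obtained by pairing \eqref{V} with $v$ and with $\partial_tv$. For the justification of such identities at the $H^1$ level, see \cite{Ozawa}.

\subsection{Strichartz estimates}
By \cite[Theorem 2.3.3]{Cazenave}, applied to functions and their gradients, there is $S=S(N,p)\ge1$ such that, on every interval $I=(\tau,T)$,
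\begin{align}
\Big\|\e^{i(t-\tau)\Delta}\phi+\int_\tau^t\e^{i(t-s)\Delta}F(s)\dd s\Big\|_{L^q(I;W^{1,r})}&\le S\big(\|\phi\|_{H^1}+\|F\|_{L^{q'}(I;W^{1,r'})}\big),\label{St1}\\
\Big\|\int_I\e^{-is\Delta}F(s)\dd s\Big\|_{H^1}&\le S\|F\|_{L^{q'}(I;W^{1,r'})}.\label{St2}
\end{align}
Since $|\nabla g(\phi)|\le p|\phi|^{p-1}|\nabla\phi|$ and $\frac1{r'}=\frac pr$, H\"older's inequality gives
\begin{equation}\label{Holder}
\|g(\phi)\|_{W^{1,r'}}\le p\|\phi\|_{L^r}^{p-1}\|\phi\|_{W^{1,r}} .
\end{equation}

\section{The uniform energy bound}\label{S3}

Let $B=\frac{2K}{p+1}m^{p+1-\sigma}$, so that $P\le Bf^{\sigma/2}$ by \eqref{GN}.

\begin{lemma}\label{lem:energy}
If $0\le\tau\le t<T_{\max}$ and $f(t)=\max_{[\tau,t]}f$, then
\begin{equation}\label{energy}
f(t)\le H(\tau)+h(\tau)Bf(t)^{\sigma/2}.
\end{equation}
\end{lemma}

\begin{proof}
On $[\tau,t]$ we have $P\le Bf(t)^{\sigma/2}$ and $-h'\ge0$. Hence \eqref{laws} gives
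\[
f(t)-H(\tau)=h(t)P(t)-\int_\tau^th'P\dd s\le\Big(h(t)-\int_\tau^th'\dd s\Big)Bf(t)^{\sigma/2}=h(\tau)Bf(t)^{\sigma/2}.\qedhere
\]
\end{proof}

\section{Proof of scattering}\label{S4}

\begin{proposition}\label{prop:scat}
Let $\sigma<2$, $k=\frac2{2-\sigma}$ and $h\in L^k(0,\infty)$. Let $v$ be a global solution of \eqref{V} with $V:=\sup_{t\ge0}\|v(t)\|_{H^1}<\infty$. Then $v$ scatters in $H^1$, and
\begin{equation}\label{tail}
\|w(\tau)-u_+\|_{H^1}\le C(N,p)\,V^p\|h\|_{L^k(\tau,\infty)},\qquad\tau\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
We may suppose that $V>0$. Put $\eta(\tau)=V^{p-1}\|h\|_{L^k(\tau,\infty)}$ and $C_1=p(2S)^p$. Fix any $\tau$ such that $C_1\eta(\tau)\le\frac12$; all large $\tau$ have this property. For $T\ge\tau$, let
\[
X(T)=\|v\|_{L^q(\tau,T;W^{1,r})},\qquad Y(T)=\|h\,g(v)\|_{L^{q'}(\tau,T;W^{1,r'})} .
\]
Since $\frac{p+1}q=\frac\sigma2$, we have $\frac1{q'}=\frac1k+\frac pq$. By \eqref{Holder} and H\"older's inequality in time, $Y(T)\le p\|h\|_{L^k(\tau,\infty)}X(T)^p$. Therefore
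\begin{equation}\label{key}
X(T)\le2SV\quad\Longrightarrow\quad Y(T)\le C_1V\eta(\tau).
\end{equation}
For such $T$, Duhamel's formula and \eqref{St1} yield $X(T)\le S(V+Y(T))\le\frac32SV$. The function $X$ is continuous and $X(\tau)=0$, so it never reaches $2SV$. Thus $Y(\infty)\le C_1V\eta(\tau)$. As $q'<\infty$, it follows from \eqref{Duhamel} and \eqref{St2} that $w(t)$ is Cauchy in $H^1$ as $t\to\infty$, and that its limit satisfies
\[
\|w(\tau)-u_+\|_{H^1}\le SC_1V\eta(\tau).
\]
At the remaining times, where $C_1\eta(\tau)>\frac12$, we have $\|w(\tau)-u_+\|_{H^1}\le2V\le4C_1V\eta(\tau)$. This proves \eqref{tail}.
\end{proof}

\section{Proof of non-scattering}\label{S5}

\begin{proposition}\label{prop:nonscat}
Let $p\le2$ and $\int_1^\infty h(t)t^{-\sigma}\dd t=\infty$. If a global solution of \eqref{V} scatters in $L^2$, then $u_0=0$.
\end{proposition}

\begin{proof}
For $t>0$, define the unitary operator $\Fou_t\phi=\Fou(\e^{i|x|^2/(4t)}\phi)$ on $L^2$. The kernel of the Schr\"odinger group gives
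\[
(\e^{it\Delta}\phi)(2t\xi)=(2it)^{-N/2}\e^{it|\xi|^2}(\Fou_t\phi)(\xi).
\]
Let $\psi$ be a Schwartz function. Pair \eqref{Duhamel} with $\psi$ and substitute $x=2t\xi$ in $(g(\e^{it\Delta}w(t)),\e^{it\Delta}\psi)$. The phases cancel, and we obtain
\begin{equation}\label{test}
\frac{\dd}{\dd t}(w(t),\psi)=i\,h(t)(2t)^{-\sigma}G(t),\qquad G(t)=\big(g(\Fou_tw(t)),\Fou_t\psi\big).
\end{equation}
Let $t\to\infty$. By dominated convergence, $\Fou_t\to\Fou$ strongly on $L^2$, so that $\Fou_tw(t)\to\hat u_+$ in $L^2$. Likewise $\Fou_t\psi\to\hat\psi$ in $L^2\cap L^\infty$, hence in $L^{(2/p)'}$, since $1\le\frac2p<2$. The map $g:L^2\to L^{2/p}$ is continuous, and therefore
\[
G(t)\longrightarrow c:=(g(\hat u_+),\hat\psi).
\]
If $c\ne0$, then $\operatorname{Re}(G(t)/c)\ge\frac12$ for large $t$. Integrating \eqref{test} then shows that $\operatorname{Im}\big((w(t),\psi)/c\big)\to\infty$, although $\|w(t)\|_{L^2}=m$. So $c=0$ for every $\psi$, which means that $u_+=0$. Hence $m=\|u_+\|_{L^2}=0$.
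\end{proof}

\begin{remark}
Only the continuity and the sign of $h$ were used, so this also proves \cite[Theorem 1.2]{HM26}.
\end{remark}

\section{Proofs of the main results}\label{S6}

\subsection{The mass-subcritical case}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $T<T_{\max}$, and let $f$ attain its maximum over $[0,T]$ at $t$. Lemma \ref{lem:energy} with $\tau=0$ gives $f(t)\le f(0)+Bf(t)^{\sigma/2}$. One of the two terms on the right is at least $f(t)/2$. Since $\sigma<2$, this gives $f(t)\le\max\{2f(0),(2B)^{2/(2-\sigma)}\}$, which is \eqref{bound}. The blow-up alternative yields $T_{\max}=\infty$, and the mass identity is in \eqref{laws}.

(ii) By (i), $V$ is bounded in terms of $N$, $p$ and $\|u_0\|_{H^1}$. If $a>0$ and $\theta<1$, then $A(t)$ grows like $t^{1-\theta}$, so that $h\in L^k(0,\infty)$. If $\theta=1$, then $h(t)=(1+t)^{-a(p-1)}$. The number
\[
\mu=a(p-1)-\frac1k=(p-1)\Big(a+\frac N4\Big)-1
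\]
is positive exactly when $p>1+\frac4{N+4a}$, and then $\|h\|_{L^k(t,\infty)}=(k\mu)^{-1/k}(1+t)^{-\mu}$. Proposition \ref{prop:scat} gives scattering in both cases, and \eqref{rate} in the second.

(iii) If $\theta=1$, then $h(t)t^{-\sigma}\ge(1+t)^{-(p-1)(a+N/2)}$, which is not integrable when $p\le1+\frac2{N+2a}$. If $\theta>1$, then $A$ is bounded and $\inf h>0$, so that $h(t)t^{-\sigma}$ is not integrable at infinity when $p\le1+\frac2N$. In both cases Proposition \ref{prop:nonscat} applies.
\end{proof}

\subsection{The mass-critical and intercritical cases}
For $\sigma\ge2$, the argument of Section \ref{S4} works with $k=\infty$.

\begin{lemma}\label{lem:super}
Let $\sigma\ge2$. There is $\delta=\delta(N,p)>0$ with the following property. Let $h\ge0$ be any bounded continuous coupling, and let $v\in C([0,\infty);H^1)\cap L^q_{\rm loc}([0,\infty);W^{1,r})$ solve \eqref{V} with $V=\sup_t\|v(t)\|_{H^1}<\infty$. If $\eta(\tau):=V^{p-1}\|h\|_{L^\infty(\tau,\infty)}\le\delta$ for some $\tau\ge0$, then $v$ scatters in $H^1$.
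\end{lemma}

\begin{proof}
Now $2<q\le p+1$, and $\|v(t)\|_{L^r}\le C_0V$ with a Sobolev constant $C_0$. By \eqref{Holder},
\[
\|g(v)\|_{W^{1,r'}}\le p(C_0V)^{p+1-q}\|v\|_{W^{1,r}}^{q-1}.
\]
Since $(q-1)q'=q$, we get $Y(T)\le p\|h\|_{L^\infty(\tau,\infty)}(C_0V)^{p+1-q}X(T)^{q-1}$. Hence \eqref{key} holds with $C_1=pC_0^{p+1-q}(2S)^{q-1}$. Take $\delta=1/(2C_1)$. The proof of convergence following \eqref{key} applies unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:other}]
If $a>0$ and $\theta\le1$, then $A(t)\to\infty$ and $h(t)\to0$. In that case Lemma \ref{lem:super} shows that every global solution with $V<\infty$ scatters.

(i) Here $h(\tau)B=\rho$, and Lemma \ref{lem:energy} gives $(1-\rho)\max_{[\tau,T]}f\le H(\tau)$ for $\tau\le T<T_{\max}$. So $u$ is global and $V<\infty$. If $A(t)\to\infty$, every global solution has $\rho<1$ for large $\tau$, because $\|u(\tau)\|_{L^2}=m\e^{-A(\tau)}$.

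(ii) We have $f(\tau)>0$, and substituting $v=\e^Au$ gives $h(\tau)Bf(\tau)^{(\sigma-2)/2}=\frac{2K}{p+1}\mathcal Q(u(\tau))$. If there were a first time $t>\tau$ with $f(t)=2f(\tau)$, then \eqref{energy} and $H\le f$ would give
\[
2f(\tau)\le f(\tau)\big(1+\mathcal Q(u(\tau))/\varepsilon_0\big)<2f(\tau).
\]
So $f<2f(\tau)$ on $[\tau,T_{\max})$, the solution is global, and $V<\infty$. This proves the first assertion.

For the second, let $\mathcal Q(u_0)<\varepsilon_1:=\min\{\varepsilon_0,3^{1-p}\delta\}$ and $\lambda=m/\|\nabla u_0\|_{L^2}$. The function $v_\lambda(t,x)=\lambda^{2/(p-1)}v(\lambda^2t,\lambda x)$ solves \eqref{V} with coupling $h(\lambda^2t)\le1$, and
\[
\|v_\lambda(0)\|_{L^2}=\|\nabla v_\lambda(0)\|_{L^2}=\mathcal Q(u_0)^{1/(p-1)}.
\]
The bound just proved, with $\tau=0$, gives $\sup_t\|v_\lambda(t)\|_{H^1}^{p-1}\le3^{p-1}\mathcal Q(u_0)\le\delta$. By Lemma \ref{lem:super}, $v_\lambda$ scatters, and so does $v$.

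(iii) By (ii), a solution which does not scatter satisfies $\mathcal Q(u(t))\ge\varepsilon_0$ for all $t$. Conversely, this inequality and $\|u(t)\|_{L^2}=m\e^{-A(t)}$ give the first part of \eqref{growup}. Then $v$ is unbounded in $H^1$ and cannot scatter.

Finally, suppose that $\frac2{p+1}\|u(t)\|_{L^{p+1}}^{p+1}\le M$ for all $t$, that is, $hP\le M\e^{2A}$. Since $-h'=(p-1)\da h$, the energy law gives
\[
f(t)\le f(0)+M\e^{2A(t)}+(p-1)M\int_0^t\da\,\e^{2A}\dd s\le f(0)+\frac{p+1}2M\e^{2A(t)}.
\]
Thus $\|\nabla u(t)\|_{L^2}^2=\e^{-2A(t)}f(t)$ is bounded, which contradicts the first part of \eqref{growup}. As $u$ is continuous in $L^{p+1}$, the second part follows.
\end{proof}

\end{document}
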